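# Weakest Preconditions for All Arithmetical Trace Properties, and the Exact Power of Higher-Order Fixed-Point Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kura showed that a CPS transformation computes weakest preconditions of higher-order effectful programs as formulas of higher-order fixed-point logic (HFL). That result covers postconditions and safety properties. We determine exactly which properties of infinite traces admit such a syntactic computation.

1. A trace property has a generic syntactic weakest precondition if and only if it is arithmetical. The formula uses only the program's own effect operations and is correct over every complete lattice of truth values. This covers probability combined with angelic and demonic choice.
2. The correspondence holds level by level: $k$ additional type orders suffice exactly for the Boolean combinations of $\Sigma^0_{k+2}$ properties.
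3. Order-$k$ fixed-point arithmetic defines exactly the winning regions of games with such winning conditions. This extends Bradfield's theorem on μ-arithmetic, the case $k=0$, to every order. It follows that the order hierarchy is strict, as is the alternation hierarchy within each order.

## 1 Introduction

We study how far verification by translation into fixed-point logic can go. Our answer matches two hierarchies: one more order of types in a formula pays for exactly one more quantifier alternation in a specification.

**Background: syntactic weakest preconditions.** Aguirre and Katsumata [1] define weakest preconditions for a general computational effect from an algebra of truth values. Kura [13] makes this definition syntactic. The CPS transform of a program, read as a formula of a generalised HFL [24], denotes its weakest precondition. Such formulas can then be passed to a solver [14].

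**Infinite behaviour.** In [13], every recursion becomes the same kind of fixed point, so the formula cannot separate good infinite runs from bad ones by a liveness condition. Reductions with alternating fixed points are known for ω-regular and μ-calculus properties of nondeterministic programs [11, 27]. For general effects, a recent product construction handles temporal safety [26].

Many natural properties lie beyond all these results. Examples are "the average cost converges" and "the queue length returns infinitely often below some bound".

**Problem.** For which sets $W$ of infinite traces can every program be translated into a formula denoting its weakest precondition for $W$?

A closely related question is what the target logic can express. Bradfield [4] proved that its order-0 fragment, μ-arithmetic, defines exactly the winning regions of games whose conditions are Boolean combinations of $\Sigma^0_2$ sets. Tsukada [23] showed that the higher-order logic is strictly harder than branching-time program verification. To our knowledge, no exact characterisation was known at any positive order.

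**Our result.** Write $\mathcal B(\Sigma^0_n)$ for the finite Boolean combinations of lightface $\Sigma^0_n$ subsets of $\mathbb N^\omega$. We prove:

> A property $W$ belongs to $\mathcal B(\Sigma^0_{k+2})$ if and only if every program of order $m$ has a formula of order at most $m+k$ that denotes its weakest precondition for $W$ in every model.

| Property of the trace | Class | Additional orders |
|---|---|---|
| LTL and ω-regular properties | $\mathcal B(\Sigma^0_2)$ | 0 |
| Some value occurs infinitely often | $\Sigma^0_3$ | 1 |
| The running average converges | $\Pi^0_3$ | 1 |
| Each of infinitely many queues has a recurring length | $\Pi^0_4$ | 2 |

The formula makes guesses about the future of the trace. With each guess it stores a continuation, which it calls if the guess is refuted. The guesses that survive form the Turing jump of the trace. Thus one more order removes one quantifier from the specification. Conversely, $k$ jumps suffice to determine which fixed points are responsible for an infinite run of an order-$k$ formula.

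Our contributions are the following.

- We characterise the trace properties that have generic syntactic weakest preconditions, for each order and each range of priorities (Theorem 6.3).
- We show that these preconditions give the expected quantities: probabilities, including for continuous distributions, and values of stochastic games (Proposition 4.2).
- We characterise the sets definable in higher-order fixed-point arithmetic and separate its levels (Theorem 6.5 and Corollary 6.6).

## 2 Examples of Verification Problems

This section is illustrative and is not used in the proofs.

### 2.1 An Adversarial Random Walk

Consider the following program in continuation-passing style. Here $+_p$ is probabilistic choice, $\wedge$ is demonic choice, and subtraction is truncated.

$$\begin{aligned}
\mathit{Main}(n)&=\mathit{Walk}\big(\lambda(x,\kappa).\ \kappa(x+1)+_p\kappa(x-1),\ n\big)\\
\mathit{Walk}(s,n)&=s\big(n,\ \lambda z.\ \mathit{Walk}(s,z)\wedge \mathit{Walk}(\lambda(x,\kappa).\,s(x,\lambda y.\,s(y,\kappa)),\,z)\big)
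\end{aligned}$$

After each step, an adversary may compose the step function with itself. Each call emits $n$. We may ask for the worst-case probability that $0$ recurs, or that the average position converges. No run terminates, so postconditions say nothing about either question. Theorem 6.3 expresses both numbers by formulas over $[0,1]$.

### 2.2 Recurrence

Consider a loop $L(x)=\mathsf{step}(\lambda y.L(y),x)$ that emits $\ell(x)$, where $\mathsf{step}$ is any effect. Let $W$ say that some value is emitted infinitely often. That value can depend on the whole run, so it cannot be chosen in advance. Instead we use

$$\begin{aligned}
D(n,\kappa,x)&=_\mu R(n,\kappa,x)\\
R(n,\kappa,x)&=_\nu \mathbf{if}\ \ell(x)<n\ \mathbf{then}\ \kappa(x)\ \mathbf{else}\ \mathsf{step}\big(\lambda y.\,D(n+1,R(n,\kappa,-),y),\,x\big).
\end{aligned}$$

The least fixed point is outermost, and we start at $n=0$ with any $\kappa$.

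Level $n$ guesses that all future values are at least $n$, and $\kappa$ retracts this guess. If the values tend to infinity, infinitely many calls of $D$ are never retracted, and the least fixed point rejects the run. Otherwise only finitely many survive, and the greatest fixed point accepts it.

## 3 Source Language

We present programs as recursive equations in continuation-passing style. Call-by-value programs are brought into this form by the CPS transformation of [13], followed by the usual λ-lifting and normalisation.

### 3.1 Syntax

**Definition 3.1 (signature).** A *signature* consists of data types, effect-free constants between data types, and operations $o$. Each operation has two data types, $\mathrm{ar}(o)$ and $\mathrm{car}(o)$. We require a data type $\mathbf{nat}$ and constants for the primitive recursive functions.

Finite words over $\mathbb N$ are coded as numbers. We write $\varepsilon$ for the empty word, $t\cdot a$ for extension, $\sqsubseteq$ for the prefix order, and $\alpha{\restriction}n$ for the prefix of $\alpha$ of length $n$.

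**Definition 3.2 (programs).** A *type* is a data type or a *predicate type* $(\tau_1,\dots,\tau_r)\to\mathbf{Prop}$, where $r\ge0$. Data types have order $-1$. This predicate type has order $\max(0,1+\mathrm{ord}\,\tau_1,\dots,1+\mathrm{ord}\,\tau_r)$.

Let $e$ range over data terms. Simply typed *bodies* $B:\mathbf{Prop}$ and *arguments* $M$ are given by

$$B::=F(\bar M)\mid x(\bar M)\mid o(\lambda y.B,\,e)\mid \mathbf{if}\ e\ \mathbf{then}\ B\ \mathbf{else}\ B,\qquad M::=e\mid\lambda\bar x.B.$$

In an operation, $y:\mathrm{ar}(o)$ and $e:\mathrm{car}(o)$. A conditional tests whether a natural number is nonzero.

A *program* $P$ consists of:

- finitely many equations $F(\bar x)=B_F$, where the free variables of $B_F$ are among $\bar x$;
- for each $F$, a *label* $\ell_F(\bar x)$, which is a data term of type $\mathbf{nat}$;
- a *main call* $F_0(\bar e)$, whose arguments are data terms in some input variables.

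The *order* of $P$ is the largest order of its functions $F$.

Each call emits its label. An event primitive is the function $E(n,\kappa)=\kappa()$ with label $n$. We leave η-expansions implicit.

### 3.2 Semantics

For a poset $X$ and a complete lattice $\Omega$, let $[X\to\Omega]$ be the complete lattice of monotone maps.

**Definition 3.3 (model).** A *model* $\mathcal A$ consists of a complete lattice $\Omega$, a set for each data type, a function for each constant, and, for each operation, a monotone map

$$[\![o]\!]:[\mathrm{ar}(o)\to\Omega]\times\mathrm{car}(o)\to\Omega.$$

Sets are ordered discretely, and arithmetic has its standard meaning.

In proofs we also use *ordered models*. In these, data types other than $\mathbf{nat}$ may be posets, and constants are monotone. The definitions below apply to ordered models too.

The maps $[\![o]\!]$ play the role of the modal operators that [13] obtains from an Eilenberg–Moore algebra. An operation with empty arity ends the run and returns a truth value, so it is a *postcondition*.

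A predicate type denotes $[\prod_i[\![\tau_i]\!]\to\Omega]$, and terms have the evident monotone interpretation. Let $X_P$ be the disjoint union, over all $F$, of the posets of argument tuples of $F$. The equations and labels define monotone maps

$$\Phi_P:[X_P\to\Omega]\to[X_P\to\Omega],\qquad \ell:X_P\to\mathbb N.$$

Here $\Phi_P(f)(F,\bar v)$ is the value of $B_F$ when $\bar x$ denotes $\bar v$ and each function $G$ denotes $f(G,-)$. Given the inputs, the main call denotes a point $x_P\in X_P$. We suppress the inputs from the notation.

**Definition 3.4 (runs).** A *run* is a sequence of configurations $(B_n,\rho_n)$, starting with the main call and the inputs. The environment $\rho_n$ maps data variables to values and predicate variables to *closures* $(M,j)$, where $j<n$.

Write $M@n$ for the value of $M$ in $\rho_n$ if $M$ is a data term, and for $(M,n)$ otherwise. Each step gives the new configuration a *parent* $p(n+1)$.

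| Step | $B_n$ | Next configuration | Parent |
|---|---|---|---|
| call | $F(\bar M)$ | $(B_F,\ [\bar x\mapsto\bar M@n])$ | $n$ |
| lookup | $x(\bar M)$, where $\rho_n(x)=(\lambda\bar y.B,j)$ | $(B,\ \rho_j[\bar y\mapsto\bar M@n])$ | $j$ |
| test | a conditional | the selected branch, with $\rho_n$ | $n$ |
| operation | $o(\lambda y.B,e)$ | $(B,\ \rho_n[y\mapsto d])$, for any $d\in\mathrm{ar}(o)$ | $n$ |

The first three kinds of step are *silent*. The *trace* of a run is the sequence of labels of its calls. Infinite runs have infinite traces (Lemma A.2).

## 4 Weakest Precondition Transformers

A *trace property* is a set $W\subseteq\mathbb N^\omega$. We define its weakest precondition by a game in which Prover defends lower bounds, in the manner of [18, 2].

For $U\subseteq X\times\Omega$, put

$$\lceil U\rceil(x)=\bigvee\{b\mid (y,b)\in U,\ y\le x\}.$$

This is the least monotone map that satisfies all the lower bounds in $U$.

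**Definition 4.1 (run game).** A position is a finite run together with a *claim* $a\in\Omega$.

- At $o(\lambda y.B,e)$, Prover offers $U\subseteq\mathrm{ar}(o)\times\Omega$ with $a\le[\![o]\!](\lceil U\rceil,[\![e]\!])$. Refuter picks $(d,b)\in U$. The run continues with $d$, and the new claim is $b$.
- At a silent step, Prover offers $U\subseteq\Omega$ with $a\le\bigvee U$. Refuter picks the new claim from $U$.

A player who cannot move loses. Given a condition on infinite runs, Prover wins an infinite play if its run satisfies the condition. The *value* is the join of the initial claims from which she has a winning strategy.

We define $\mathrm{wp}[P](W)$ as the value for the condition "the trace is in $W$".

**Proposition 4.2.** Let $W$ be arithmetical. Let the *payoff* of a run be the value of its final postcondition if it stops, and the indicator of $W$ at its trace otherwise.

1. In every model, $\mathrm{wp}[P](\emptyset)=(\mu\Phi_P)(x_P)$ and $\mathrm{wp}[P](\mathbb N^\omega)=(\nu\Phi_P)(x_P)$.
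2. Let $\Omega=\{\bot,\top\}$, with operations $\exists$, $\forall$ and postconditions. Then $\mathrm{wp}[P](W)=\top$ if and only if the player resolving $\exists$ can force payoff $\top$.
3. Let $\Omega=[0,1]$ and let the data types be countable. Suppose each operation is a supremum, an infimum, an expectation or a postcondition. Then $\mathrm{wp}[P](W)$ is the value of the resulting stochastic game.
4. Let $\Omega=[0,1]$, with measurable data types and constants. Suppose each operation is a measurable postcondition or integration against a probability kernel, extended monotonically to non-measurable integrands in any way. Then $\mathrm{wp}[P](W)$ is the expected payoff.

*Proof.* See Appendix B. ∎

Item 1 recovers the least and greatest fixed-point readings of a CPS term used in [13].

## 5 The Transformation

### 5.1 Target Language

Let $I\subseteq\mathbb N$ be a nonempty finite interval.

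**Definition 5.1 (formulas).** A *formula with priorities in $I$* is a program $H$ whose labels are numerals in $I$. It denotes a nested fixed point. Larger priorities are further out, even priorities are greatest fixed points, and odd priorities are least fixed points.

Precisely, let $\Phi$ be monotone on $[X\to\Omega]$, where $X=\bigsqcup_{i\in I}X_i$. Put $j=\max I$, write $X=X_j\sqcup X_<$, and split $\Phi$ into components $\Phi_j$ and $\Phi_<$. By induction on the number of priorities, define

$$s(u)=\mathrm{sol}(\Phi_<(u,-)),\qquad \mathrm{sol}(\Phi)=(u^*,s(u^*)).$$

Here $u^*$ is the greatest fixed point of $u\mapsto\Phi_j(u,s(u))$ if $j$ is even, and the least if $j$ is odd. When no priority remains, the solution is the empty map.

We put $[\![H]\!]=\mathrm{sol}(\Phi_H)(x_H)$.

This is the usual presentation of HFL by equation systems [9, 11]. As in the core target language of [13], the only connectives are the operations of the signature.

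### 5.2 History, Unravelling and Priorities

We use three transformations. In an equation derived from $F$, the symbol $t^+$ abbreviates $t\cdot\ell_F(\bar x)$. The notation $B[G:=C_G(-)]$ means that every call $G(\bar M)$ in $B$, for every function $G$ and at every depth, is replaced by $C_G(\bar M)$.

**History.** The program $P^h$ adds a first parameter of type $\mathbf{nat}$ to every predicate type. For a term $t:\mathbf{nat}$, put

$$F(\bar M)^t=F(t,\bar M^h),\quad x(\bar M)^t=x(t,\bar M^h),\quad e^h=e,\quad(\lambda\bar x.B)^h=\lambda(s,\bar x).B^s.$$

The map $(-)^t$ commutes with conditionals and operations. The equations are $F(t,\bar x)=B_F^{\,t^+}$, with label $t^+$. The main call is $F_0(\varepsilon,\bar e)$. The order is unchanged.

**Unravelling.** Let $\alpha'\in\{0,1\}^\omega$ be the Turing jump of $\alpha$. For a word $t$, let $J_t(i)=1$ if oracle machine $i$ halts on input $i$ within $|t|$ steps, with every query answered by $t$. Otherwise let $J_t(i)=0$. This function is primitive recursive, and $J_{\alpha\restriction n}$ converges pointwise to $\alpha'$.

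The program $P^u$ has two equations for each function $F$ of $P$:

$$\begin{aligned}
R_F(t,\bar x)={}&B_F\big[G:=K_G(J_{t^+}{\restriction}1,\ \bar R,\ t^+,-)\big]\\
K_F(g,\bar\kappa,t,\bar x)={}&\mathbf{if}\ g\sqsubseteq J_{t^+}\\
&\mathbf{then}\ B_F\big[G:=K_G(J_{t^+}{\restriction}(|g|+1),\ \bar K(g,\bar\kappa),\ t^+,-)\big]\\
&\mathbf{else}\ \kappa_F(t,\bar x).
\end{aligned}$$

The tuples are $\bar\kappa=(\kappa_G)_G$, $\bar R=(R_G)_G$ and $\bar K(g,\bar\kappa)=(K_G(g,\bar\kappa,-))_G$. The label of $R_F$ is $\varepsilon$, and that of $K_F$ is $g$. The main call is $R_{F_0}(\varepsilon,\bar e)$. Since $\kappa_G$ has the order of $G$, the order grows by one.

**Priorities.** Let $c:\mathbb N^*\to I$ be primitive recursive. For each $F$ and $i\in I$, the formula $P^c$ has the following equation, of priority $i$:

$$Z_{F,i}(t,\bar x)=\mathbf{case}\ c(t^+)\ \mathbf{of}\ \big(j\Rightarrow B_F[G:=Z_{G,j}(t^+,-)]\big)_{j\in I}.$$

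The case expression abbreviates nested conditionals. The main call is $Z_{F_0,\min I}(\varepsilon,\bar e)$. The order is unchanged.

## 6 Relating Weakest Preconditions and the Transformation

### 6.1 Main Result

**Definition 6.1.** Let $\alpha^{(k)}$ be the $k$-th Turing jump of $\alpha$. The class $\Gamma(k,I)$ consists of the sets

$$\{\alpha\in\mathbb N^\omega\mid \limsup_n c(\alpha^{(k)}{\restriction}n)\text{ is even}\},$$

where $c:\mathbb N^*\to I$ is primitive recursive.

**Lemma 6.2.** $\bigcup_I\Gamma(k,I)=\mathcal B(\Sigma^0_{k+2})$.

*Proof.* First let $k=0$. Each set in $\Gamma(0,I)$ is a Boolean combination of the $\Pi^0_2$ conditions "$c(\alpha{\restriction}n)\ge i$ for infinitely many $n$".

Conversely, every $\Pi^0_2$ condition has the form "$Q(\alpha{\restriction}n)$ for infinitely many $n$", with $Q$ primitive recursive. A Boolean combination of such conditions is a Muller condition on the sequence of their truth-value vectors. A deterministic parity automaton recognises this condition [22]. Let $c(t)$ be the priority of the state it reaches along $t$.

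For $k>0$, use the uniform version of Post's theorem [20]: for $n\ge1$, the $\Sigma^0_{n+1}$ sets are exactly the sets $\{\alpha\mid\alpha'\in V\}$ with $V\in\Sigma^0_n$. ∎

The *stream signature* consists of arithmetic, one further constant $\mathsf a:\mathbf{nat}\to\mathbf{nat}$, and no operations.

**Theorem 6.3.** For $W\subseteq\mathbb N^\omega$, $k\ge0$ and $I$, the following are equivalent.

- **(a)** $W\in\Gamma(k,I)$.
- **(b)** For every signature and every program $P$ of order $m$, there is a formula $H$ over that signature, of order at most $m+k$ and with priorities in $I$, such that
$$[\![H]\!]=\mathrm{wp}[P](W)$$
in every model and for all inputs.
- **(c)** There is a formula without inputs over the stream signature, of order at most $k$ and with priorities in $I$, that is true over $\Omega=\{\bot,\top\}$ exactly when $[\![\mathsf a]\!]\in W$.

In (b), $H$ is obtained by applying the history transformation, unravelling $k$ times, and assigning priorities by a function $c$ that is independent of $P$.

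*Proof.* See Appendix A. ∎

With Lemma 6.2, this gives the statement in the introduction. In particular, exactly the arithmetical properties have generic syntactic weakest preconditions.

The theorem also yields determinacy over every complete lattice. Let $\mathcal A^{\mathrm{op}}$ be the model $\mathcal A$ with the order of $\Omega$ reversed. In this model, Prover defends upper bounds.

**Corollary 6.4.** If $W$ is arithmetical, then $\mathrm{wp}^{\mathcal A}[P](W)=\mathrm{wp}^{\mathcal A^{\mathrm{op}}}[P](\mathbb N^\omega\setminus W)$.

*Proof.* Let $H$ be the formula for $W$. Raising every priority by one gives a formula for the complement of $W$ (Appendix A.5).

Reversing $\Omega$ reverses the order of each predicate type, keeps its elements, and leaves $\Phi_H$ unchanged. It therefore exchanges least and greatest fixed points. Raising the priorities exchanges them back. ∎

### 6.2 Extending the Target Language

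*Higher-order fixed-point arithmetic*, $\mathrm{HFL}_{\mathbb N}$, has $\mathbf{nat}$ as its only data type and the primitive recursive functions as its only constants. Its operations are $\exists$ and $\forall$ over $\mathbf{nat}$, interpreted in $\{\bot,\top\}$.

Conjunction and disjunction are definable by a quantifier and a conditional. Truth and falsity are the equation $T()=T()$ at an even and an odd priority. Thus this is the logic of [12, 23], presented by equations.

For $W\subseteq\mathbb N^\omega$ and $n\in\mathbb N$, let two players alternately choose numbers $\beta(0),\beta(1),\dots$. The first player wins if $n\cdot\beta\in W$. Write $\mathsf GW$ for the set of $n$ for which she has a winning strategy. The operator $\mathsf G$ is the game quantifier of descriptive set theory.

**Theorem 6.5.** A subset of $\mathbb N$ is definable in $\mathrm{HFL}_{\mathbb N}$ at order at most $k$ with priorities in $I$ if and only if it is $\mathsf GW$ for some $W\in\Gamma(k,I)$. Hence

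$$\text{order-}k\ \mathrm{HFL}_{\mathbb N}=\mathsf G\,\mathcal B(\Sigma^0_{k+2}),\qquad \mathrm{HFL}_{\mathbb N}=\bigcup_n\mathsf G\,\Sigma^0_n.$$

*Proof.* Consider the order-0 program

$$E(n)=\exists x.A(x),\qquad A(n)=\forall x.E(x).$$

Both labels are $n$, and the main call is $E(n)$. By Proposition 4.2(2), its weakest precondition for $W$ is $\mathsf GW$. Theorem 6.3 gives the required formula.

Conversely, let $H$ be a formula with input $n$. From $n\cdot\beta$, compute the run of $H$ whose $i$-th step uses $\beta(2i)$ if it is an $\exists$, and $\beta(2i+1)$ if it is a $\forall$. This run is infinite.

Let $W$ contain $n\cdot\beta$ when this run is accepting in the sense of Lemma A.9. That lemma gives $W\in\Gamma(k,I)$. It also shows, with the Boolean reading of the run game in Appendix B, that $H$ holds at $n$ exactly when the player resolving $\exists$ can force an accepting run.

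This is equivalent to $n\in\mathsf GW$. In one direction she ignores the unused moves. In the other she supplies $0$ for her opponent's unused moves. ∎

Both translations are effective. Validity in $\mathrm{HFL}_{\mathbb N}$ is therefore many-one equivalent to deciding the winner of an arithmetical game.

**Corollary 6.6.** For every $k$, order $k+1$ defines strictly more sets than order $k$. For every $k$ and $I$, some set is definable at order $k$ with priorities in $I+1$, but not with priorities in $I$.

*Proof.* Exchanging $\exists$ and $\forall$ and raising all priorities by one complements a formula without changing its order.

Effectively enumerate the primitive recursive functions $c_e:\mathbb N^*\to I$, by forcing the values of arbitrary primitive recursive functions into $I$. Let $W_e\in\Gamma(k,I)$ be the set defined by $c_e$, and put

$$D=\{\alpha\mid\alpha\in W_{\alpha(0)}\}.$$

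The sequence $(c_{\alpha(0)}(\alpha^{(k)}{\restriction}n))_n$ is uniformly computable from $\alpha^{(k)}$. So $D\in\Gamma(k,I)$ by Lemma A.8(2).

Now $e\in\mathsf GD$ if and only if $e\in\mathsf GW_e$. The complement of $\mathsf GD$ therefore differs from every $\mathsf GW_e$, while it is definable at order $k$ with priorities in $I+1$. This proves the second claim.

For the first claim, let the enumeration range over all intervals $I$. Then $D$ says that some even number occurs infinitely often in the above sequence and eventually bounds it. This condition is $\Sigma^0_{k+3}$. So the complement of $\mathsf GD$ is definable at order $k+1$, but not at order $k$. ∎

## 7 Related Work

### 7.1 Generic Weakest Preconditions

We take the problem and the treatment of effects as modal operators from [13]. That work allows general enriched categories and uses least fixed points. We use monotone maps on complete lattices, so that fixed points can alternate.

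The reductions in [11, 27] treat ω-regular and μ-calculus properties with Boolean truth values. The reduction in [26] treats safety with general effects. Games for nested fixed points, as in Lemma A.6, are due to Emerson and Jutla [8], and to Baldan, König and Padoan [2] for complete lattices. Playing claims in place of random moves, and the submartingale argument of Appendix B, follow Martin [18].

### 7.2 Fixed-Point Arithmetic and Games

At order 0, Theorem 6.5 is Bradfield's characterisation [4], and strictness of alternation goes back to Lubarsky [16]. Welch [28] characterises $\mathsf G\Sigma^0_3$ by generalised recursion. Winning conditions at the third Borel level arise in pushdown games [6, 15], and Section 2.2 is modelled on these.

Bruse [5] proves a strict priority hierarchy for Krivine automata with stair-parity acceptance, and sketches a translation of modal HFL into them. Stair parity is a $\mathcal B(\Sigma^0_3)$ condition on runs, which matches our order 1. By Theorem 6.3, no condition of that complexity describes our formulas from order 2 onwards.

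### 7.3 Operational Semantics and Unravelling

Game semantics for HFL and the uniqueness of the infinite call chain appear in [11, 23, 12]. A related combinatorial result is due to Coquand [7]. Lemma A.1 adds a bound on the complexity of that chain. The proof of Theorem A.3 adapts the methods of [10, 21] to arbitrary conditions and lattices.

Simplifying a winning condition by passing to a higher type is the idea of Martin's unravelling [17]. Summarising returns by a predicate comes from Walukiewicz [25]. Approximating the jump by retractable guesses is familiar from true-stage arguments [19] and backtracking games [3]. Our contribution is to realise these ideas by a simply typed transformation, uniformly in the effects, and to prove that its cost in type order is optimal.

## 8 Conclusions and Future Work

Generic syntactic weakest preconditions exist exactly for the arithmetical trace properties, and type order measures their quantifier complexity. The same correspondence determines the expressive power of higher-order fixed-point arithmetic.

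Our formulas record the whole history and approximate the whole jump. A practical solver would need smaller formulas tailored to the property, like the one in Section 2.2. We also leave open whether richer type systems capture transfinite Borel levels.

## Appendix A. Main Theorem

### A.1 Outline of the Proof

Let $X$ be a poset, let $\Phi$ be a monotone operator on $[X\to\Omega]$, and let $\ell:X\to\mathbb N$ be monotone, with $\mathbb N$ discrete. Let $V\subseteq\mathbb N^\omega$.

The positions of the *equation game* are claims $(x,a)\in X\times\Omega$. Prover offers $U\subseteq X\times\Omega$ with

$$a\le\Phi(\lceil U\rceil)(x),$$

and Refuter picks the next position from $U$. A player who cannot move loses. Prover wins an infinite play $(x_n,a_n)_n$ if $(\ell(x_n))_n\in V$.

Let $\mathrm{Val}(\Phi,V)(x)$ be the join of all $a$ such that she wins from $(x,a)$. For a program $P$, abbreviate $\mathrm{Val}(\Phi_P,V)(x_P)$ to $\mathrm{Val}(P,V)$.

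We first show that each infinite run has a distinguished chain of calls, its *spine*. We then show that the equation game has the same value as the run game judged on spines. Both directions of Theorem 6.3 follow by computing spines.

### A.2 Spines

A *pointer sequence of depth $k$* consists of parents $p(n)<n$ for $n\ge1$ and levels $\mathrm{lv}(n)\in\{0,\dots,k\}$ for $n\ge0$. Write $\preceq$ for the reflexive ancestor relation. Call $n$ *long* if $p(n)<n-1$. We require, for every long $n$,

$$p(n)+1\preceq n-1\qquad\text{and}\qquad \mathrm{lv}(n)<\mathrm{lv}(p(n)+1).\tag{1}$$

**Lemma A.1.** The parent tree of a pointer sequence of depth $k$ has exactly one infinite branch. This branch is uniformly computable from the $k$-th jump of the sequence.

*Proof.* We use induction on $k$. If $k=0$, no index is long, so the tree is a path.

Let $k>0$. Call a long index $n$ of level $0$ a *return*. Its *gap* is $\{p(n)+1,\dots,n-1\}$.

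*Claim.* If $n$ is a return, then no $m\ge n$ has an ancestor in the gap of $n$. Moreover, every $m>n$ satisfies $p(m)\ge n$ or $p(m)<p(n)$.

We prove this by induction on $m$. The case $m=n$ is clear. Let $m>n$. If $m$ is not long, then $p(m)=m-1\ge n$. If $m$ is long, then $b=p(m)+1$ is an ancestor of $m-1$, so it is outside the gap. Also $b\ne n$, because $\mathrm{lv}(b)>0$. Hence $p(m)\ge n$ or $p(m)<p(n)$. In either case the ancestors of $p(m)$ avoid the gap. This proves the claim.

Let $S$ be the set of indices that lie in no gap. It contains $0$. By the claim, $S$ is closed under parents. It also contains every infinite branch, because an index in a gap has only finitely many descendants.

Each $s\in S$ has a successor in $S$, which is either $s+1$ or a return with parent $s$. To see this, suppose $s+1$ lies in the gap of $n$. Then $p(n)=s$. If $n$ lay in the gap of some $m$, the claim would give $p(m)<s$, which would put $s$ in that gap. So $n\in S$.

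Restrict the sequence to $S$, renumber it, and replace each level $l$ by $\max(l-1,0)$. We check (1). Let $m$ be the successor of $s$ in $S$, with $p(m)\ne s$. Then $m=s+1$ was long. It was not a return, since $s\in S$, so $\mathrm{lv}(m)\ge1$. The index $b=p(m)+1$ is an ancestor of $s$. It therefore lies in $S$, and it is the successor of $p(m)$ there. Finally, $1\le\mathrm{lv}(m)<\mathrm{lv}(b)$, so the inequality between the levels is preserved.

We have obtained a pointer sequence of depth $k-1$ with the same infinite branches. The set $S$ is uniformly $\Pi^0_1$ in the original sequence, so one jump computes $S$ and the new sequence. The induction hypothesis completes the proof. ∎

A configuration produced by a call is an *entry*, and it carries the label of that call. The *frame* of a configuration $n\ge1$ is the last entry among its ancestors. It exists because the main call has only data arguments, so every $n\ge1$ descends from entry $1$.

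**Lemma A.2.** Consider an infinite run of a program of order at most $k$, in any ordered model. Its parent tree has exactly one infinite branch, and this branch contains infinitely many entries. The branch is uniformly computable from the $k$-th jump of the sequence of bodies and parents.

*Proof.* If step $n$ is a call or lookup, let $\mathrm{lv}(n+1)$ be the order of the head of $B_n$. Let all other levels be $0$.

The environment $\rho_{n+1}$ consists of new bindings and bindings inherited from $\rho_{p(n+1)}$. By induction, each predicate variable $x$ in $\rho_n$ was therefore bound at some $b\preceq n$. Its closure has the form $(M,b-1)$, and $\mathrm{ord}\,x<\mathrm{lv}(b)$.

Only lookups create long indices. A lookup of this $x$ at step $n$ gives $p(n+1)+1=b\preceq n$ and $\mathrm{lv}(n+1)<\mathrm{lv}(b)$. So (1) holds, and Lemma A.1 applies.

The body of a configuration that is not an entry is a proper subterm of its parent's body. Hence the branch contains infinitely many entries. ∎

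The *spine* of the run is the sequence of labels of the entries on this branch.

### A.3 Equation Games and Run Games

**Theorem A.3.** In every ordered model, and for every $V\subseteq\mathbb N^\omega$, $\mathrm{Val}(P,V)$ is the value of the run game of $P$ for the condition "the spine is in $V$".

*Proof.* **From the equation game to the run game.** Let $\sigma$ be a winning strategy from $(x_P,a)$. In the run game, Prover annotates each configuration $n\ge1$ with a semantic environment $\theta_n$ and a finite $\sigma$-play $\pi_n$.

Let $U_n$ be the answer of $\sigma$ to $\pi_n$. Write $[\![-]\!]_n$ for the interpretation in which variables are given by $\theta_n$ and functions by $\lceil U_n\rceil$. With $a_n$ the current claim, she maintains:

- $a_n\le[\![B_n]\!]_n$;
- $\theta_n(x)\le\rho_n(x)$ for each data variable $x$;
- $\theta_n(x)\le[\![M]\!]_j$ whenever $\rho_n(x)=(M,j)$.

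Since $\mathbf{nat}$ is discrete, tests and labels have the same values in $\theta_n$ and $\rho_n$.

At the first step she keeps the claim $a$. She takes $\theta_1=\rho_1$ and lets $\pi_1$ be the initial position $(x_P,a)$. The first invariant holds because $\sigma$ moves legally. Afterwards she plays as follows.

- *Test.* She keeps the claim and the annotations.
- *Operation $o(\lambda y.B,e)$.* She offers the graph of $[\![\lambda y.B]\!]_n$. This is legal by the invariants and monotonicity. She extends $\theta_n$ by the chosen $d$ and keeps $\pi_n$.
- *Lookup $x(\bar M)$, with $\rho_n(x)=(\lambda\bar y.B,j)$.* The invariants give $a_n\le[\![\lambda\bar y.B]\!]_j([\![\bar M]\!]_n)$. She keeps the claim and sets $\theta_{n+1}=\theta_j[\bar y\mapsto[\![\bar M]\!]_n]$ and $\pi_{n+1}=\pi_j$.
- *Call $F(\bar M)$.* Here $a_n\le\lceil U_n\rceil(F,[\![\bar M]\!]_n)$. She offers every $b$ such that $((F,\bar v),b)\in U_n$ for some $\bar v\le[\![\bar M]\!]_n$. When Refuter picks $b$, she chooses such a $\bar v$. She sets $\theta_{n+1}=[\bar x\mapsto\bar v]$ and obtains $\pi_{n+1}$ by extending $\pi_n$ with $((F,\bar v),b)$. The first invariant again follows from the legality of $\sigma$.

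Along the infinite branch of an infinite play, $\pi_n$ grows exactly at the entries, each time by a position with that entry's label. The spine is therefore the label sequence of a $\sigma$-play, and so it lies in $V$.

**From the run game to the equation game.** Let $\sigma$ win the run game from the claim $a$. Let $h,h',\dots$ range over finite $\sigma$-plays, and let $a(h)$ be the last claim of $h$.

Suppose the last step of $h$ is a call or lookup. We assign a tuple $\bar v(h)$ of semantic values to the variables bound by that step. A data variable gets its value in the run. A predicate variable $x$ gets

$$v_x(h)=\big\lceil\{(\bar v(h'),a(h'))\mid h'\text{ extends }h\text{ and its last step looks up this binding of }x\}\big\rceil.$$

This is a definition by induction on the order of $x$, because such a lookup binds only variables of smaller order.

For any $h$, define a semantic environment $\theta_h$ for its last configuration. Data variables have their values in the run. A predicate variable $x$ has value $v_x(h_0)$, where $h_0$ is the prefix of $h$ at which it was bound.

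If $h$ ends in an entry, put

$$U(h)=\{((F,\bar v(h')),a(h'))\mid h'\text{ extends }h\text{ and its last step calls }F\text{ from the frame at the end of }h\}.$$

*Claim.* Let $h$ end in an entry. Suppose an extension $h'$ of $h$ ends in a configuration with that frame and with body $B$. Then $a(h')\le[\![B]\!]$, where variables are given by $\theta_{h'}$ and functions by $\lceil U(h)\rceil$.

We use induction on $B$, for all $h'$ at once. For a test or operation, apply the induction hypothesis to every position offered by $\sigma$. The claim follows from legality and monotonicity.

Now let $B=f(\bar M)$, where $f$ is a function or a variable. Let $h''$ extend $h'$ by one step. We show that

$$\bar v(h'')\le[\![\bar M]\!].$$

Data components are equal. Consider a component $M_i=\lambda\bar y.B'$, and let $h'''$ end with a lookup of the corresponding binding. Its last configuration has body $B'$ and the same frame as that of $h'$. Its semantic environment is $\theta_{h'}[\bar y\mapsto\bar v(h''')]$. The induction hypothesis gives $a(h''')\le[\![M_i]\!](\bar v(h'''))$. By the minimality of $\lceil-\rceil$, the $i$-th component of $\bar v(h'')$ is at most $[\![M_i]\!]$.

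The definition of $U(h)$ or $v_f$ now gives

$$a(h'')\le[\![f]\!](\bar v(h''))\le[\![B]\!].$$

Since $a(h')\le\bigvee_{h''}a(h'')$, the claim follows.

Taking $h'=h$ shows that $U(h)$ is a legal move at $((F,\bar v(h)),a(h))$ in the equation game, where $h$ ends in an entry of $F$. Prover plays this move. She then chooses a play $h'$ witnessing Refuter's answer and repeats.

An infinite play produces an infinite $\sigma$-play with a chain of entries, each called from the frame of the previous one. These are the entries of its unique infinite branch. Their labels form the spine, which lies in $V$.

Thus Prover wins from $(x_P,a(h))$ for every $\sigma$-play $h$ of one step. The join of these claims is at least $a$. ∎

### A.4 Correctness of the Three Transformations

Say that $\widehat V\subseteq\mathbb N^\omega$ *represents* $V$ if, for every chain of words $g_0\sqsubseteq g_1\sqsubseteq\cdots$ of unbounded length,

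$$(g_i)_i\in\widehat V\iff\bigcup_i g_i\in V.$$

**Lemma A.4 (history).** If $\widehat W$ represents $W$, then $\mathrm{wp}[P](W)=\mathrm{Val}(P^h,\widehat W)$.

*Proof.* The runs of $P$ and $P^h$ correspond step by step, with the same legal moves. By induction, the history argument passed at each step is the trace of $P$ so far. The $i$-th entry of $P^h$ is therefore labelled by the first $i$ letters of that trace.

By Lemma A.2, the spine is an infinite subsequence of these prefixes. Its union is the trace. Now apply Theorem A.3. ∎

**Lemma A.5 (unravelling).** Let $W=\{\alpha\mid\alpha'\in V\}$, and let $\widehat V$ represent $V$. Then $\mathrm{Val}(P,W)=\mathrm{Val}(P^u,\widehat V)$.

*Proof.* Form an ordered model with $X_P$ as a data type, $\ell$ as a constant, and $\Phi=\Phi_P$ as an operation. Writing $t^+=t\cdot\ell(x)$, let $Q$ be the program

$$\begin{aligned}
R(t,x)={}&\Phi\big(\lambda y.\,K(J_{t^+}{\restriction}1,\,R,\,t^+,y),\ x\big)\\
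K(g,\kappa,t,x)={}&\mathbf{if}\ g\sqsubseteq J_{t^+}\\
&\mathbf{then}\ \Phi\big(\lambda y.\,K(J_{t^+}{\restriction}(|g|+1),\,K(g,\kappa,-),\,t^+,y),\ x\big)\\
&\mathbf{else}\ \kappa(t,x).
\end{aligned}$$

Its labels are $\varepsilon$ and $g$, and its main call is $R(\varepsilon,x_P)$.

A monotone map on a disjoint union is a tuple of monotone maps. Under this identification, $Q$ and $P^u$ have the same operator, labels and initial point. By Theorem A.3, it suffices to compute the value of the run game of $Q$ judged on spines.

*The runs of $Q$.* Consider a frame of $K$ with label $g$. Evaluating $\kappa(t,x)$ leads, after finitely many lookups, to a call with the same $t,x$ whose label is $g$ without its last letter. This is a call of $R$ if $|g|=1$, and of $K$ otherwise.

This follows by induction along the run. An outer call of $K$ extends the current label by one letter and passes a continuation that restores that label. An inner call $K(g,\kappa,-)$ copies both the label and the continuation.

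Since $R$ performs no test, finitely many silent steps separate consecutive operations. The $n$-th operation has parameter $x_n$, where $x_0=x_P$ and $x_{n+1}$ is the response to that operation.

*The spine.* Fix an infinite run. Put $\alpha=(\ell(x_n))_n$ and $t_n=\alpha{\restriction}(n+1)$. Let $\gamma_n$ be the label of the frame that performs operation $n$. Then $\gamma_0=\varepsilon$, and $\gamma_{n+1}$ is the longest common prefix of

$$J_{t_n}{\restriction}(|\gamma_n|+1)\qquad\text{and}\qquad J_{t_{n+1}}.$$

Given $r$, choose $N$ such that $J_{t_n}{\restriction}r=\alpha'{\restriction}r$ for all $n\ge N$. For these $n$ we have $|\gamma_{n+1}|\ge\min(r,|\gamma_n|+1)$. Hence

$$\alpha'{\restriction}r\sqsubseteq\gamma_n\qquad\text{for all }n\ge N+r.\tag{2}$$

A frame whose test fails contains no call, so it is not on the infinite branch. The spine is therefore a subsequence of $(\gamma_n)_n$. A call from a frame labelled $\gamma_n$ has label $\gamma_n$ or a one-letter extension of it, so the spine is a chain. By (2), its union is $\alpha'$.

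Consequently, the spine is in $\widehat V$ if and only if $\alpha\in W$.

*Removing silent steps.* The run game of $Q$ is thus the equation game of $\Phi$ for $W$, with finitely many silent steps inserted before each move. These steps do not change the value.

A strategy for the equation game extends to the run game by keeping the claim at silent steps. Conversely, take a winning strategy for the run game. Replace each offered pair $(y,b)$ by all pairs $(y,b')$ such that the strategy allows the claim $b'$ at the next operation after $(y,b)$. Induction on the number of intervening steps gives $b\le\bigvee b'$, so the new move is legal. Prover continues by simulating a play that reaches the chosen $b'$. The initial silent step is treated in the same way. ∎

Let $\mathrm{Par}$ be the set of bounded sequences with even limit superior.

**Lemma A.6.** Let $X=\bigsqcup_{i\in I}X_i$, with label $i$ on $X_i$. Then $\mathrm{Val}(\Phi,\mathrm{Par})=\mathrm{sol}(\Phi)$.

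*Proof.* Put $v=\mathrm{Val}(\Phi,\mathrm{Par})$. Say that a claim $(x,a)$ is *below* $f$ if $a\le f(x)$.

Prover wins exactly from the claims below $v$: she can offer the union of the first moves of her winning strategies at $x$. Also $v$ is monotone, because a move that is legal at $x$ is legal above $x$. Since $\mathrm{Par}$ ignores finite prefixes, she wins exactly when she has a legal move consisting of winning claims. Hence $v=\Phi(v)$.

We use induction on the number of priorities, with the notation of Definition 5.1. Let $\mathcal G(u)$ be the game of $\Phi_<(u,-)$. Its value is $s(u)$ by the induction hypothesis. We need two observations.

1. Suppose a strategy wins the full game from a claim in $X_<$. Suppose also that, while the play stays in $X_<$, every claim it offers in $X_j$ is below $u$. Deleting these claims gives a winning strategy in $\mathcal G(u)$.
2. Take a winning strategy in $\mathcal G(u)$ and add all claims below $u$ to each move. The result is legal in the full game until the play enters $X_j$, and it wins the plays that never do so.

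Taking $u=v_j$ gives $v_<=s(v_j)$. So $v_j$ is a fixed point of $u\mapsto\Phi_j(u,s(u))$. Let $u$ be any fixed point of this map.

Suppose $j$ is even. From a claim below $u$, Prover offers all claims below $(u,s(u))$. Within $X_<$ she uses observation 2. An infinite play either visits $X_j$ infinitely often or eventually follows a winning strategy of $\mathcal G(u)$. She wins in both cases, so $u\le v_j$.

Suppose $j$ is odd. Fix a winning strategy from a claim in $X_j$. Its finite plays ending in $X_j$ admit no infinite chain of proper extensions. We show by well-founded induction that their last claims are below $u$.

At such a claim $(x,a)$, the offered claims in $X_j$ are below $u$ by the induction hypothesis. Those in $X_<$ are below $s(u)$, by the same hypothesis and observation 1. So $a\le\Phi_j(u,s(u))(x)=u(x)$. Hence $v_j\le u$.

In either case $v_j=u^*$, and the lemma follows. ∎

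**Lemma A.7 (priorities).** If $W=\{\alpha\mid\limsup_n c(\alpha{\restriction}n)\text{ is even}\}$, then $\mathrm{Val}(P,W)=[\![P^c]\!]$.

*Proof.* Writing $t^+=t\cdot\ell(x)$, we have

$$\Phi_{P^c}(f)(i,t,x)=\Phi_P\big(f(c(t^+),t^+,-)\big)(x).$$

Only claims at points $(c(t^+),t^+,y)$ affect legality, so Prover may omit all others. The equation game of $P^c$ is then that of $P$, with the history recorded.

A play with labels $\alpha$ in the game of $P$ has priorities $\min I,\ c(\alpha{\restriction}1),\ c(\alpha{\restriction}2),\dots$ in the game of $P^c$. Now apply Lemma A.6. ∎

### A.5 Proof of Theorem 6.3

**Lemma A.8.** Let $\Psi$ be a partial computable functional on $\mathbb N^\omega$.

1. For each $W\in\Gamma(k,I)$ there is $\widetilde W\in\Gamma(k,I)$ such that $\alpha\in\widetilde W\iff\Psi(\alpha)\in W$ whenever $\Psi(\alpha)$ is total.
2. If $\Psi(\alpha^{(k)})\in I^\omega$ for all $\alpha$, then $\{\alpha\mid\Psi(\alpha^{(k)})\in\mathrm{Par}\}\in\Gamma(k,I)$.
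3. Every set in $\Gamma(k,I)$ is represented by a set in $\Gamma(k,I)$.

*Proof.* (1) First let $k=0$, with $W$ defined by $c$. Let $\Psi_t$ be the longest output prefix, of length at most $|t|$, whose letters are each computed within $|t|$ steps using only $t$. Let $\tilde c(t)$ be the maximum of $c(u)$ over the prefixes $u$ of $\Psi_t$ that are new at $t$, or $\min I$ if there are none.

This function is primitive recursive. When $\Psi(\alpha)$ is total, its limit superior along $\alpha$ equals that of $c$ along $\Psi(\alpha)$.

For the inductive step, the sets in $\Gamma(k+1,I)$ are the preimages under the jump of the sets in $\Gamma(k,I)$. By the s-m-n theorem, one functional computes $\Psi(\alpha)'$ from $\alpha'$ whenever $\Psi(\alpha)$ is total. Apply the induction hypothesis to this functional.

(2) On $I^\omega$, the set $\mathrm{Par}$ is defined by taking $c(t)$ to be the last letter of $t$. Extend $c$ by $\min I$ elsewhere, apply (1) at level $0$, and take the preimage under the $k$-th jump.

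(3) Apply (1) to the functional whose $r$-th output on $(g_i)_i$ is $g_i(r)$, for the first $i$ with $|g_i|>r$. ∎

Call an infinite run of a formula *accepting* if its spine is in $\mathrm{Par}$.

**Lemma A.9.** Let $H$ be a formula of order at most $k$ with priorities in $I$. Then $[\![H]\!]$ is the value of its run game for the condition of being accepting. Moreover, if an infinite run $r(\alpha)$ of $H$ is uniformly computable from $\alpha$, then

$$\{\alpha\mid r(\alpha)\text{ is accepting}\}\in\Gamma(k,I).$$

*Proof.* The first statement follows from Lemma A.6 and Theorem A.3. By Lemma A.2, the spine of $r(\alpha)$ is uniformly computable from $\alpha^{(k)}$. The second statement then follows from Lemma A.8(2). ∎

*Proof of Theorem 6.3.*

**(a) ⇒ (b).** Put $P_0=P^h$ and $P_{j+1}=P_j^u$. By Lemma A.8(3), choose $W_0\in\Gamma(k,I)$ representing $W$.

Given $W_j\in\Gamma(k-j,I)$ with $j<k$, write $W_j=\{\alpha\mid\alpha'\in V_j\}$, where $V_j\in\Gamma(k-j-1,I)$. Choose $W_{j+1}$ in the same class as $V_j$ and representing it.

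Finally, let $c$ define $W_k\in\Gamma(0,I)$. None of these sets depends on $P$ or on the model. Lemmas A.4, A.5 and A.7 give

$$\mathrm{wp}[P](W)=\mathrm{Val}(P_0,W_0)=\dots=\mathrm{Val}(P_k,W_k)=[\![P_k^c]\!].$$

The formula $P_k^c$ has order at most $m+k$ and priorities in $I$.

Complementing every $W_j$ and $V_j$ gives valid choices for the complement of $W$, with $c+1$ in place of $c$. The resulting formula is $P_k^c$ with all priorities raised by one, as used in Corollary 6.4.

**(b) ⇒ (c).** Apply (b) to the order-0 program $S(n)=S(n+1)$, with label $\mathsf a(n)$ and main call $S(0)$. It has one infinite run, whose trace is $[\![\mathsf a]\!]$. Its Boolean weakest precondition is therefore $\top$ exactly when $[\![\mathsf a]\!]\in W$.

**(c) ⇒ (a).** The stream signature has no operations. The formula therefore has exactly one maximal run, which is infinite and uniformly computable from $\alpha=[\![\mathsf a]\!]$. By Lemma A.9, the formula is true exactly when this run is accepting, and the set of such $\alpha$ belongs to $\Gamma(k,I)$. ∎

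## Appendix B. Details of Instances

We prove Proposition 4.2.

**(1)** For $\emptyset$ and $\mathbb N^\omega$, it makes no difference whether the condition is imposed on traces or on spines, and the labels are irrelevant. Apply Theorem A.3, and then Lemma A.6 with a single odd or even priority.

**(2)** Prover wins the claim $\bot$ by offering nothing, so only the claim $\top$ matters. To defend it, she must offer $\top$ at some successor of an $\exists$, at every successor of a $\forall$, and at the successor of a silent step. At a postcondition, she can move exactly when it is true. This is the ordinary game on runs. The argument applies to any condition on infinite runs.

For the remaining items, identify $\mathcal A^{\mathrm{op}}$ with a model on $[0,1]$ by $r\mapsto1-r$. This model is of the same kind as $\mathcal A$. Suprema and infima are exchanged, each postcondition $q$ becomes $1-q$, and integrals of measurable functions are unchanged. By Corollary 6.4, it suffices to prove one inequality for all models of the given kind.

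**(3)** We show that $\mathrm{wp}[P](W)$ is at most the lower value of the stochastic game. Duality then shows that it is at least the upper value, so all three numbers coincide.

Fix a winning strategy from a claim $a$, and let $\delta>0$. We define a strategy for the maximiser together with numbers $a_0=a,a_1,\dots$ along each run. If $a_n=0$ or the run has stopped, the sequence stays constant.

Otherwise $a_n$ is the current claim in a play of Prover's strategy. For each successor $d$, let $f(d)$ be the supremum of the claims she offers there. If $f(d)>0$, choose a positive offered claim $b(d)\ge f(d)-\delta2^{-n}$. Otherwise put $b(d)=0$.

At a supremum, the maximiser chooses $d$ with $f(d)\ge a_n-\delta2^{-n}$. At every step, set $a_{n+1}=b(d)$ for the successor actually taken. Against any strategy of the minimiser, legality gives

$$\mathbb E[a_{n+1}]\ge\mathbb E[a_n]-2\delta2^{-n}.$$

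On each run, $\limsup_n a_n$ is at most the payoff. At a postcondition this follows from legality. On an infinite run, either $a_n$ is eventually $0$, or the run is a play of the winning strategy and its trace is in $W$.

By the reverse Fatou lemma, the expected payoff is at least $a-4\delta$. Let $\delta\to0$ and take the supremum over $a$.

**(4)** We show that $\mathrm{wp}[P](W)$ is at least the expected payoff. Fix $\delta>0$. Finite Borel measures on $\mathbb N^\omega$ are inner regular with respect to closed sets. So there are a closed set $C\subseteq W$ and a number $N$ such that the following payoff $f$ loses at most $\delta$ in expectation:

- on runs that stop within $N$ steps, $f$ is the postcondition;
- on infinite runs with trace in $C$, $f=1$;
- on all other runs, $f=0$.

For a finite run $r$, let $E(r)$ be the expectation of $f$ when execution continues from $r$. The Ionescu-Tulcea theorem defines $E$ measurably at every $r$, and $E(r)$ is the one-step average of $E$ whenever $r$ has not stopped.

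Prover starts with the claim $\mathbb E[f]$. At each step she offers the claim $E(r')$ at every successor $r'$ with $E(r')>0$. These moves are legal.

In an infinite play, every sufficiently long prefix of the run has positive probability of continuing with a trace in $C$. Since $C$ is closed, the trace of the play lies in $C\subseteq W$. Thus Prover wins, and letting $\delta\to0$ completes the proof. ∎
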